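\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\RR{{\mathbb R}}
\newcommand\PT{{\cal P}{\cal T}}
\newcommand\CH{{\cal H}}

\begin{document}

\begin{center}
{\Large\bf Counting complex eigenvalues\\[3pt] with the ODE/IM correspondence}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Dorey, Dunning and Tateo proved that the $\PT$-symmetric potential
$-(ix)^{2M}-\alpha(ix)^{M-1}+l(l{+}1)/x^2$, $M>1$, has a real spectrum
when $\alpha<M+1+|2l{+}1|$. We treat the remaining parameter values.
For every $M>1$ we find the number of complex eigenvalues up to a
logarithmic error, uniformly in $l$, and show that the order of this
error is optimal unless $M=3$. For $M=3$ we find the number exactly.
This gives a necessary and sufficient condition for reality, and
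proves the cusped phase diagram first observed numerically in 2001.
\end{abstract}

\section{Prelude}

One of the first applications of the link between integrable models
and ordinary differential equations was to the reality conjecture of
Bessis, Zinn-Justin, Bender and Boettcher~\cite{BB}. Dorey, Dunning and
Tateo~\cite{DDT,review} proved it for the whole family\footnote{The
last term has the sign used in~\cite{DDT,susy,DDLT}, which is the one
matching the radial equation in~\cite{review}.}
\begin{equation}
\CH=-\frac{d^2}{dx^2}-(ix)^{2M}-\alpha(ix)^{M-1}+\frac{l(l+1)}{x^2}\,,
\qquad M>1\,,\quad \alpha,l\in\RR\,,
\label{H}
\end{equation}
under the condition $\alpha<M+1+|2l+1|$.

Much less is known when this condition fails. Numerical work at $M=3$
revealed a domain of unreality bounded by a curve with a sequence of
cusps, and the problem of extending the proof up to this curve was
raised in~\cite{susy}. Sorrell recovered the pattern by a WKB
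approximation~\cite{Sorrell}. The closest work to ours is that of
Dorey, Dunning, Lishman and Tateo~\cite{DDLT}. They located the
exceptional points of zero energy and, at $M=3$, counted the complex
levels on parts of the quasi-exactly solvable lines. They also placed
the cusps on these lines, assuming that the relevant exceptional points
are exactly cubic and are isolated. The rest of their phase diagram is
numerical or perturbative.

Other rigorous results deal with different families. They include
Shin's theorems on polynomial potentials~\cite{Shin,Shin2}, the work of
Eremenko and Gabrielov on a quartic family and on homogeneous
potentials~\cite{EG,EG2,Er}, and Ramond's recent exact labelling of the
real levels of $ix^{2n+1}$~\cite{Ramond}. As far as we know, no count
of the complex eigenvalues of (\ref{H}) is available for general
$\alpha$ and $l$.

The reality proof uses one of a pair of TQ relations. That relation
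gives an upper bound on the number of complex levels with little extra
effort. The lower bound is the harder part, and we obtain it by using
the two relations together. No numerical input is needed.

\section{The $\PT$-symmetric problem and its phase diagram}
\label{results}

As in~\cite{review}, powers of $ix$ are cut along the positive
imaginary axis, and eigenfunctions must decay along the rays
$\arg(ix)=\pm\pi/(M{+}1)$. The multiplicity of an eigenvalue is its
order as a zero of the spectral determinant. Let $P$ be the number of
complex-conjugate pairs of non-real eigenvalues, counted with
multiplicity. We put $\lambda=|l+\frac12|$ and use the coordinates
of~\cite{susy},
\begin{equation}
a=\frac{\alpha-M-1+2\lambda}{2M+2}\,,\qquad
b=\frac{\alpha-M-1-2\lambda}{2M+2}\,,\qquad
m=\max(0,\lceil b\rceil)\,.
\end{equation}
Thus $a\ge b$, and the theorem of~\cite{DDT} says that $P=0$ for $b<0$.

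We shall prove that for every $M>1$ there are constants $c,C>0$,
depending only on $M$, such that
\begin{itemize}
\item {\bf (A1)} $\;m-C\log(m+2)\le P\le m\;$ for all real $\alpha$ and $l$;
\item {\bf (A2)} for each fixed $b$, $P=m$ once $\lambda$ is large enough;
\item {\bf (A3)} if $M\ne3$, then for every large $m$ there are values of
$\alpha$ and $l$ for which $P\le m-c\log m$.
\end{itemize}
In particular the reality theorem has a converse: the spectrum is
\emph{never} real once $\alpha-|2l+1|$ exceeds a constant depending
only on $M$.

For $M=3$ the count can be made exact. Let $E^-_0<E^-_1<\dots$ be the
levels of the Hermitian radial problem with potential
$z^6-\alpha z^2+(\lambda^2-\frac14)/z^2$. For non-integer $b$ set
\begin{equation}
\Delta=-\min_{E\ge0}\,\sum_k\arctan\frac{E}{E_k^-}\,,
\end{equation}
and write $\|a\|$ for the distance from $a$ to $\ZZ$. Suppose that
$n<b\le n+1$, with $n\ge 0$ an integer. Then
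\begin{itemize}
\item {\bf (B1)} $P$ is $n$ or $n+1$. It is $n$ if and only if
$b<n+\frac12$ and
\begin{equation}
\Delta\ge\pi\|a\|\quad(\mbox{for } a\notin\ZZ)\,,\qquad\quad
\sum_k 1/E_k^-\le0\quad(\mbox{for } a\in\ZZ)\,.
\label{crit}
\end{equation}
\item {\bf (B2)} This condition is equivalent to $b\le f_n(a)$, where
$f_n$ is continuous on $(n,\infty)$ and
$n\le f_n(a)\le\min(a,\,n+\frac12-\|a\|)$. Moreover $f_n(a)=n$ only
when $\|a\|=\frac12$.
\item {\bf (B3)} Away from the graphs of the $f_n$, all real eigenvalues
are simple. Where $n<f_n(a)<a$ and $a\notin\ZZ$, the graph is analytic
and carries exactly one multiple real eigenvalue, which is double.
\item {\bf (B4)} Over each integer $k>n$ the graph has a cusp,
\[
f_n(a)=f_n(k)-c_{n,k}\,|a-k|^{2/3}(1+o(1))\,,\qquad c_{n,k}>0\,,
\]
and at its tip zero is an eigenvalue of multiplicity exactly three.
\end{itemize}
Taking $n=0$, the spectrum at $M=3$ is real if and only if $b\le0$ or
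$0<b\le f_0(a)$. The graph of $f_0$ is therefore the curve found
numerically in~\cite{susy,review}, while (B3) and (B4) establish the two
assumptions of~\cite{DDLT}.

\section{Analysis of the Schr\"odinger equation}

\subsection{The TQ relations}

With $z=ix$ the operator $\CH$ becomes $-H^+$, where
\begin{equation}
H^\pm=-\frac{d^2}{dz^2}+z^{2M}\pm\alpha z^{M-1}
+\frac{\lambda^2-\frac14}{z^2}\,.
\end{equation}
On $z>0$, with the boundary behaviour $z^{1/2+\lambda}$ at the origin,
these are Hermitian problems with simple levels
$E_0^\pm<E_1^\pm<\dots$\,. Put $\gamma=2\pi/(M{+}1)\in(0,\pi)$. We take
the following facts from~\cite{DDT,review}; the case $l=0$ goes back to
Suzuki~\cite{Suzuki}.
\begin{itemize}
\item There are real entire functions $Q^\pm(E)$ and $T^\pm(E)$, of
order at most $(M{+}1)/2M<1$, which depend analytically on $\alpha$ and
$\lambda$.
\item The zeroes of $Q^\pm$ are simple and are the $E_n^\pm$. The
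function $T^+(-E)$ is the spectral determinant of $\CH$.
\item These functions satisfy
\begin{align}
T^+(E)Q^+(E)&=ie^{i\pi a}Q^-(e^{i\gamma}E)-ie^{-i\pi a}Q^-(e^{-i\gamma}E)\,,
\label{tq1}\\
T^-(E)Q^-(E)&=ie^{i\pi b}Q^+(e^{-i\gamma}E)-ie^{-i\pi b}Q^+(e^{i\gamma}E)\,.
\label{tq2}
\end{align}
\end{itemize}
The regular solution of $H^-\psi=0$ is
$z^{1/2+\lambda}e^{-v/2}\,{}_1F_1(-b;1{+}a{-}b;v)$ with
$v=2z^{M+1}/(M{+}1)$. It decays exactly when $b$ is a non-negative
integer, and then has $b$ nodes. So $E_n^-=0$ exactly when $b=n$. Since
the $E_n^-$ decrease with $\alpha$, precisely $m$ of them are negative.
For $\alpha\ge0$ all the $E_n^+$ are positive.

\subsection{A counting formula}

The argument of this subsection is an indefinite version of the
Hermite--Biehler theorem, an idea which is well known in function
theory~\cite{Levin,KW}. Monotone phases have been used for real
$\PT$-symmetric spectra in~\cite{Trinh,Ramond}.

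Define $q(E)=\prod_n(1-e^{i\gamma}E/E_n^-)$ and
$\bar q(E)=\overline{q(\bar E)}$, omitting a vanishing level if there is
one. For real $E$, and with principal arguments, set
\begin{equation}
\Theta(E)=-\sum_n\arg\Bigl(1-\frac{e^{i\gamma}E}{E_n^-}\Bigr)\,,\qquad
\Theta'(E)=\sum_n\frac{E_n^-\sin\gamma}{|E_n^--e^{i\gamma}E|^2}\,.
\label{Theta}
\end{equation}
By (\ref{tq1}) and Hadamard's theorem, $T^+Q^+$ is a constant multiple
of $e^{i\varphi}q-e^{-i\varphi}\bar q$ with $\varphi=\pi a$. If $b$ is a
non-negative integer there is an extra factor of $E$, and
$\varphi=\pi a+\gamma$.

The real zeroes of $e^{i\varphi}q-e^{-i\varphi}\bar q$ are the points
where $u=(\Theta-\varphi)/\pi$ is an integer. To each we attach its
order $k$ and a number $\epsilon$, equal to $1$, $-1$ or $0$ according
as $u$ crosses the integer upwards, crosses it downwards or only touches
it. We claim that
\begin{equation}
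P=m-N\,,\qquad N=\tfrac12\sum(k-\epsilon)\,.
\label{count}
\end{equation}

To see this, let $g=e^{-2i\varphi}\bar q/q$, so that $g=e^{2\pi iu}$ on
the real axis. In the upper half-plane each factor of $g$ with $E_n^->0$
has modulus less than one. The logarithm of the modulus of any one
factor is
\[
-2E_n^-\sin\gamma\;\frac{\Im E}{|E|^2}\,\bigl(1+O(1/|E|)\bigr)\,,
\]
uniformly in $\arg E$. Choose finitely many levels, including all the
negative ones, with a positive sum. It follows that $|g|<1$ when
$\Im E>0$ and $|E|$ is large.

Now take a large $r$ with $u(\pm r)\notin\ZZ$. By symmetry, the number
of zeroes in $|E|<r$ is $1/\pi$ times the change in $\arg[q(1-g)]$ along
the upper semicircle. As $q$ has $m$ zeroes in the upper half-plane,
$\arg q$ changes by $2\pi m+\Theta(r)-\Theta(-r)$. The factor $1-g$
stays in the right half-plane, and at the endpoints its argument is
$\pi(u-\lfloor u\rfloor-\frac12)$. So the number of zeroes is
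\[
2m+\lfloor u(r)\rfloor-\lfloor u(-r)\rfloor=2m+\sum_{|E|<r}\epsilon\,.
\]
It is also $2P+\sum_{|E|<r}k$, because $Q^+$ has only real zeroes. This
proves (\ref{count}), and with it the bound $P\le m$. Note that $N=0$
whenever $\Theta'>0$ on $\RR$.

\subsection{Bringing in the second relation}

From now on $b\ge-\frac12$, so that $\alpha\ge0$. The function
\[
\vartheta(E)=-\sum_n\arg(1-e^{i\gamma}E/E_n^+)
\]
increases from $-\infty$ to $\infty$ with positive derivative. The
argument just given, applied to (\ref{tq2}), shows that the zeroes of
$T^-Q^-$ are real and simple, and are the solutions of
$\vartheta+\pi b\in\pi\ZZ$. The integer $\vartheta(E_n^-)/\pi+b$ depends
continuously on the parameters, and it equals $n$ at $b=n$. The
remaining solutions must be the zeroes of $T^-$, which we call
$-\tau_j$. Hence, for $n,j\ge0$,
\begin{equation}
\vartheta(E_n^-)=\pi(n-b)\,,\qquad \vartheta(-\tau_j)=-\pi(b+1+j)\,.
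\label{labels}
\end{equation}
In particular $0<\tau_0<\tau_1<\dots$, and every negative $E_n^-$
exceeds $-\tau_0$.

Next, we evaluate (\ref{tq2}) at $e^{i\gamma}E$ and use it to eliminate
$Q^-(e^{i\gamma}E)$; similar eliminations appear in~\cite{Er}. Let
$\sigma(E)=\sum_j\arg(1+e^{i\gamma}E/\tau_j)$, an increasing function,
and define
\begin{equation}
\begin{aligned}
E<0:&\quad \phi=\sigma\,,&
\xi&=e^{-2\pi ib}\,\frac{Q^+(e^{2i\gamma}E)}{Q^+(E)}\,;\\
E>0:&\quad \phi=\sigma-\sum_n\arg\Bigl(1-\frac{e^{2i\gamma}E}{E_n^+}\Bigr)\,,\quad&
\xi&=e^{2\pi ib}\,\frac{Q^+(E)}{Q^+(e^{2i\gamma}E)}\,.
\end{aligned}
\label{phixi}
\end{equation}
Each factor of $\xi$ has modulus less than one. The product
$Q^-(e^{i\gamma}E)T^-(e^{i\gamma}E)$ equals $ie^{i\pi b}Q^+(E)(1-\xi)$
for $E<0$, and $-ie^{-i\pi b}Q^+(e^{2i\gamma}E)(1-\xi)$ for $E>0$. So on
each half-line
\begin{equation}
\Theta=\phi-\arg(1-\xi)+\mbox{constant}\,,\qquad |\arg(1-\xi)|<\pi/2\,,
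\label{second}
\end{equation}
and by (\ref{tq1}) the zeroes of $T^+Q^+$ with $\pm E>0$ are the
solutions of
\begin{equation}
\Re\bigl[e^{i\pi(a\mp b)-i\phi}(1-\xi)\bigr]=0\,.
\label{zeros}
\end{equation}

At $E=E_n^+$ we have $\xi=0$, so $\phi(E_n^+)/\pi-\frac12-a+b$ is an
integer. By continuity we may compute it at $a=b=-\frac12$. There
$\alpha=0$, $\Theta=\vartheta$, and the constant in (\ref{second}) is
zero. Comparison with (\ref{labels}) gives
\begin{equation}
\phi(E_n^+)=\pi(n+d)\,,\qquad d=a-b+\tfrac12\ge\tfrac12\,.
\label{label3}
\end{equation}

\section{Proof of the phase diagram at $M=3$}

Here $\gamma=\pi/2$, so $\phi=\sigma$, and $\Theta$, $\vartheta$ and
$\sigma$ are odd functions given by sums of arctangents. Let $b=n+\delta$
with $n\ge0$ and $0<\delta\le1$. For $E>0$, (\ref{second}) gives
\begin{equation}
\Theta'=\sigma'+\frac{\rho'\sin2\pi\delta}{1-2\rho\cos2\pi\delta+\rho^2}\,,
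\qquad \rho(E)=\prod_k\frac{E_k^+-E}{E_k^++E}\,.
\label{sextic}
\end{equation}
Our aim is to show that $\Theta'$ has at most one positive zero.

\subsection{Large $E$}

We first show that $\Theta'>0$ for $E\ge E_0^+$. Suppose that
$E\ge\tau_0$, and pair each negative level $E_k^-$ with $E_{k'}^-$, where
$k'=\lceil2b\rceil-k$. Since $b-k\le k'-b<b+1$, (\ref{labels}) gives
$|E_k^-|\le E_{k'}^-<\tau_0\le E$. The function $t/(t^2+E^2)$ increases
on $[0,E]$. So each pair makes a non-negative contribution to
(\ref{Theta}), and the unpaired levels make $\Theta'$ positive.

Suppose instead that $E_0^+\le E\le\tau_0$. The function $\rho$ maps the
right half-plane into the unit disc, so the Schwarz--Pick lemma gives
$|\rho'|/(1-\rho^2)\le1/(2E)$. By the Cauchy--Schwarz inequality,
$(1-\rho^2)|\sin2\pi\delta|\le1-2\rho\cos2\pi\delta+\rho^2$. Therefore
$\Theta'\ge\sigma'-1/(2E)$. On the other hand
$t/(1+t^2)\ge\frac2\pi\arctan t$ for $0\le t\le1$. Summing this over
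$t=E/\tau_j$ and using (\ref{label3}),
\[
E\sigma'(E)\ge\frac2\pi\,\sigma(E)\ge\frac2\pi\,\sigma(E_0^+)\ge1\,,
\]
and again $\Theta'>0$.

\subsection{Small $E$}

For $0<E<E_0^+$ we have $0<\rho<1$ and $\rho'<0$. If
$\frac12\le\delta\le1$, (\ref{sextic}) now shows that $\Theta'>0$ on all
of $\RR$, and so $P=n+1$.

Let $0<\delta<\frac12$, and write $\rho=e^{-h}$. Then
\[
\Theta'=\sigma'-B\sin2\pi\delta\,,\qquad
B=\frac{h'}{2\cosh h-2\cos2\pi\delta}\,,\qquad
h=2\sum_k{\rm artanh}\frac{E}{E_k^+}\,.
\]
Put $t=E/E_0^+$ and $w=E\sum_{k\ge1}1/E_k^+$. Termwise comparison gives
\[
\frac{Eh''}{h'}\le\frac{2t^2}{1-t^2}\,,\qquad
-\frac{E\sigma''}{\sigma'}\le\frac{2E^2}{\tau_0^2+E^2}\,,\qquad
Eh'\ge\frac{2t}{1-t^2}+2w\,,
\]
and also $h/2\ge{\rm artanh}\,t+w$. It follows that
\[
\frac{Eh'\sinh h}{\cosh h-\cos2\pi\delta}\ge Eh'\tanh\frac h2
\ge\frac{2t^2}{1-t^2}+2w\tanh w\,.
\]
By (\ref{labels}), $\pi<\vartheta(\tau_0)\le\pi/2+\tau_0w/E$, so that
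$E/\tau_0<2w/\pi$. Combining these estimates with
$\tanh w\ge w/(1+w^2)$, we obtain
\begin{equation}
E\,\frac{d}{dE}\log\frac{B}{\sigma'}
\le\frac{2w^2}{\pi^2/4+w^2}-\frac{2w^2}{1+w^2}<0\,.
\label{key}
\end{equation}
Thus $B/\sigma'$ is strictly decreasing. As $w$ is proportional to $E$,
its second derivative at $E=0$ is negative. This leaves three
possibilities:
\begin{itemize}
\item $\Theta'(0)>0$, and $\Theta'>0$ everywhere;
\item $\Theta'(0)=0$, $\Theta'''(0)>0$, and $\Theta'>0$ for $E\ne0$;
\item $\Theta'(0)<0$, and the only real zeroes of $\Theta'$ are two
simple ones at $\pm E_*$, with $0<E_*<E_0^+$.
\end{itemize}
In the last case $\Theta$ falls from $\Delta$ to $-\Delta$ on
$[-E_*,E_*]$. The constant in (\ref{second}) is $\pi(\delta-\frac12)$, as
one sees by letting $E\to0^+$. At $E_*$ we have $\sigma>0$ and
$\arg(1-\xi)<0$, and hence
\begin{equation}
\Delta<\pi(\tfrac12-\delta)\,.
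\label{Dbound}
\end{equation}

\subsection{The exceptional lines}

We now apply (\ref{count}), in which the values crossed by $\Theta$ are
$\pi(a+\ZZ)$. In the first of the three cases $N=0$. In the second,
there is a triple zero at the origin and $N=1$ if $a\in\ZZ$, while $N=0$
otherwise. In the third, (\ref{Dbound}) shows that at most one of the
values lies in $[-\Delta,\Delta]$. If $\pi\|a\|<\Delta$ it yields one
downward crossing, and if $\pi\|a\|=\Delta$ it yields one double zero.
Either way $N=1$, and otherwise $N=0$. Since $\Theta'(0)=\sum_k1/E_k^-$,
this proves (B1).

At fixed $a$, raising $b$ raises $\alpha$ and lowers $\lambda$. By the
Feynman--Hellmann theorem, $\partial_bE_k^-<0$ for every $k$ when $b<a$.
So for $0<\delta<1$ we have
\[
\partial_b\Theta(E)>0\quad(E>0)\,,\qquad \partial_b\Theta'(0)>0\,.
\]
As $\delta\to0^+$, the level $E_n^-$ tends to zero from below, so
$\Delta\to\pi/2$ and $\Theta'(0)\to-\infty$. It follows that the values
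of $b\le a$ for which $N=1$ form an interval $(n,f_n(a)]$. This interval
is empty only if $\|a\|=\frac12$, in which case we set $f_n(a)=n$. The
upper bound in (B2) comes from (\ref{Dbound}). The function $\Delta$ is
continuous, and strictly decreasing in $b$ where it is positive, so
$f_n$ is continuous at non-integer $a$.

In the third case $\Delta=-\Theta(E_*)$ is analytic, with
$\partial_b\Delta<0$. The implicit function theorem then gives the
analyticity in (B3). The multiple zeroes found above lie in $|E|<E_0^+$,
so they belong to $T^+$ and not to $Q^+$. For integer $b$, the extra
factor of $E$ produces a multiple zero only when $\|a\|=\frac12$, and
these points lie on the graphs. For $b\le0$ we have $\Theta'>0$ directly
from (\ref{Theta}). This completes (B3).

Finally, let $k>n$ be an integer. Since $\Theta'(0)>0$ at
$\delta=\frac12$, the point $(k,f_n(k))$ belongs to the second case, and
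the zero at the origin is exactly triple. Nearby
\[
\Theta=\theta_1E+\theta_3E^3+O(E^5)\,,
\]
with analytic coefficients satisfying $\theta_3>0$ and
$\partial_b\theta_1>0$. For small $\theta_1<0$ this gives
$\Delta\sim2|\theta_1|^{3/2}/(3\sqrt{3\theta_3})$. Solving
$\Delta=\pi|a-k|$ yields (B4), and also the continuity of $f_n$ at $k$.

\section{The number of complex levels for general $M$}

For other values of $M$ we shall bound $N$ by showing that $\Theta$
never falls by more than a constant, and that $\Theta'$ has only
$O(\log m)$ real zeroes. From now on $b>0$. The letters $c$ and $C$ stand
for positive constants depending only on $M$, and $x\asymp y$ means
$cy\le x\le Cy$.

\subsection{Estimates on the radial levels}

Put $\beta=2/(M{+}1)$. We need two bounds which are uniform in $\alpha$:
\begin{align}
&E_k^+\le CE_n^+ &&\mbox{if }\ k\le2n+1+\lambda\,,\label{doubling}\\
&E_n^+\asymp(n+1)^{2-2\beta}(n+1+\alpha)^\beta &&\mbox{if }\ \lambda\le M+1\,.
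\label{size}
\end{align}

Regard $H^+$ as the radial part of a planar Hamiltonian with potential
$U+\lambda^2/z^2$, where $U=z^{2M}+\alpha z^{M-1}$. Let $r=E_n^+$, and
define $Z$ by $U(Z)=2r$. The potential is at least
$\min(2r,\lambda^2/Z^2)$, so $\lambda\le Z\sqrt r$. It also lies above
the circular well equal to $0$ for $z<Z$ and $2r$ for $z>Z$. That well
therefore has at least $n+1$ radial levels not exceeding $r$. The number
of such levels depends only on $Z\sqrt r$. It is zero when $Z\sqrt r$ is
small, and at most $1+Z\sqrt r/\pi$ by Neumann bracketing at $Z$. Hence
$Z\sqrt r\ge c(n+1+\lambda)$. Imposing Dirichlet conditions at $Z$ and
$2Z$ gives
\[
E_k^+\le\pi^2(k+1)^2/Z^2+(2\cdot4^M+1)\,r\,,
\]
and (\ref{doubling}) follows. The lower bound in (\ref{size}) comes from
$Z\sqrt r\ge c(n+1)$ together with $Z^{2M}\le2r$ and
$\alpha Z^{M-1}\le2r$. The upper bound comes from Dirichlet conditions at
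$Z'$ and $2Z'$, where $(Z')^{M+1}=(n+1)^2/(n+1+\alpha)$.

Now introduce the smoothed counting function
\[
\Lambda(r)=\sum_n\min(1,r/E_n^+)\,,\qquad r>0\,.
\]
If exactly $n$ levels are at most $r$, then by (\ref{doubling}) the next
$n$ are at most $Cr$. Thus $r\Lambda'(r)=\sum_{E_n^+>r}r/E_n^+$ lies
between $c\Lambda(r)$ and $\Lambda(r)$, and
\begin{equation}
t^c\le\Lambda(tr)/\Lambda(r)\le t\qquad(t\ge1)\,.
\label{growth}
\end{equation}
So two radii are comparable exactly when their values of $\Lambda$ are.
Termwise, $|\vartheta(\pm r)|\asymp\Lambda(r)$, and (\ref{labels}) gives
\begin{equation}
\Lambda(|E_n^-|)\asymp|n-b|\,,\qquad \Lambda(\tau_j)\asymp b+1+j\,.
\label{compare}
\end{equation}
In particular at most $C(1+\Lambda(r))$ of the $E_n^-$ lie in $[-r,r]$.
We write $X=\tau_0$ and $\zeta=\sum_j1/\tau_j$, so that
$\Lambda(X)\asymp m$ and $\zeta\ge1/X$.

We also need to know that $\xi$ is small. Continue its two expressions
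to $E=\pm re^{i\psi}$, with $|\psi|\le\frac12\min(\gamma,\pi-\gamma)$.
The squared modulus of the $n$th factor is at most
$1-4rE_n^+\sin\gamma\sin(\gamma+\psi)/(r+E_n^+)^2$. Hence
$|\xi|\le e^{-c\,r\Lambda'(r)}\le e^{-c\Lambda(r)}$. By (\ref{second})
and Cauchy's estimate, for real $E$ with $\Lambda(|E|)\ge1$ and each
fixed $k\ge1$,
\begin{equation}
|\Theta^{(k)}(E)-\phi^{(k)}(E)|\le C_k\,|E|^{-k}e^{-c\Lambda(|E|)}\,.
\label{small}
\end{equation}

\subsection{Large $E$ and large $\lambda$}

The denominators in (\ref{Theta}) are comparable to $(E_n^-)^2+E^2$. The
negative levels thus contribute at least $-CmX/E^2$ to $\Theta'$. If
$|E|/X$ is large, then $\Lambda(|E|)\ge2m$. There are then at least $m$
levels with $\Lambda(|E|)\le n-b\le2\Lambda(|E|)$, each comparable to
$|E|$, and they contribute at least $cm/|E|$. So for some $C_1=C_1(M)\ge1$,
\begin{equation}
\Theta'(E)>0\qquad\mbox{for }\ |E|\ge C_1X\,.
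\label{far}
\end{equation}

We can now prove (A2). Fix $b>0$ and let $|E|\le C_1X$. By
(\ref{growth}) and (\ref{compare}), the negative levels contribute at
least $-C(b)/X$ to $\Theta'$, while those with $n-b\ge b+1$ contribute
at least $c\zeta$. The function $\Lambda$ is linear on $[0,E_0^+]$, and
$\Lambda(E_0^+)\ge c\lambda$ by (\ref{doubling}). Therefore
$\tau_j\asymp X(b+1+j)/(b+1)$ for $b+1+j\le c\lambda$, and
$X\zeta\to\infty$ as $\lambda\to\infty$. So $\Theta'>0$ everywhere for
large $\lambda$, and $N=0$.

\subsection{The phase never falls far}
\label{drop}

If $E<0$, or if $M\ge3$, then (\ref{phixi}) gives $\phi'\ge\sigma'>0$.
By (\ref{second}), $\Theta$ then falls by less than $\pi$ on the
half-line in question.

In the remaining case, $1<M<3$ and $E>0$, the two parts of $\phi$
compete. We deal with this by the Fourier inversion used to derive
non-linear integral equations from the Bethe ansatz~\cite{KBP}. Put
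\[
\eta=2\gamma-\pi\in(0,\gamma)\,,\qquad p=\frac{\pi}{2(\pi-\gamma)}>1\,,
\qquad F(s)=\phi(e^s)/\pi\,.
\]
Let $n_T(s)$ and $n_Q(s)$ count the $\tau_j$ and the $E_n^+$ not
exceeding $e^s$. Then $F=K_\gamma*n_T-K_\eta*n_Q$, where
\[
K_\chi(s)=\frac{\sin\chi}{2\pi(\cosh s+\cos\chi)}\,,\qquad
\widehat K_\chi(k)=\frac{\sinh\chi k}{\sinh\pi k}\,.
\]
Define two further kernels by
\[
G(s)=\frac{p}{2\pi\cosh ps}\,,\qquad
\widehat G=\frac1{2\cosh(\pi-\gamma)k}\,,\qquad
\widehat L=\widehat G\,\frac{\sinh\eta k}{\sinh\gamma k}\,.
\]
The last fraction is the transform of a rescaled $K_{\pi\eta/\gamma}$.
So $L$ is smooth and positive, with integral $\eta/2\gamma<\frac12$. One
checks that $(1-\widehat L)\widehat K_\gamma=\widehat G$ and
$(1-\widehat L)\widehat K_\eta=\widehat L$. All the kernels are
$O(e^{-|s|})$, while $n_T$, $n_Q$ and $F$ are $O(1+e^{\mu s})$ for some
$\mu<1$. The convolutions therefore converge absolutely, and
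\begin{equation}
F=G*n_T+L*W\,,\qquad W=F-n_Q\,.
\label{nlie}
\end{equation}

Let $D=\sup_{s\le s'}(F(s)-F(s'))$. This is finite, by (\ref{second})
and (\ref{far}). With $s_n=\log E_n^+$, (\ref{label3}) reads
$F(s_n)=n+d$. Consequently $W\le d+D$ everywhere, $W\ge d-1-D$ for
$s\ge s_0$, and $W=F$ for $s<s_0$. So $W$ never falls by more than
$2D+1$. Since $G*n_T$ is increasing, (\ref{nlie}) gives
$D\le\frac{\eta}{2\gamma}(2D+1)$, that is,
\begin{equation}
D\le\frac{\eta}{2(\pi-\gamma)}\,.
\label{D}
\end{equation}
Thus, for every $M>1$, $\Theta$ never falls by more than a constant $C$.

Equation (\ref{nlie}) also controls the derivative. The function $W$ is
within $2D+1$ of the bounded increasing function $\sup_{s'\le s}W(s')$,
so $F'\ge(G*n_T)'-C$. For $e^s\le C_1X$, the explicit form of $G$ gives
$(G*n_T)'\ge c\,G*n_T$. Finally,
\[
(G*n_T)(s_n)=n+d-(L*W)(s_n)\ge n-D\,.
\]
So there is an $n_1=n_1(M)$ such that
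\begin{equation}
\phi'(E)\ge\pi/E\qquad\mbox{for }\ E^+_{n_1}\le E\le C_1X\qquad(1<M<3)\,.
\label{middle}
\end{equation}

\subsection{The phase rarely turns}

In proving (A1) we may assume that $m$ is large. Set
$\nu=\lfloor p\rfloor+1\ge2$ if $M<3$, and $\nu=1$ otherwise. Define $R$
by $\Lambda(R)=\kappa\log m$, with $\kappa\ge1$. By (\ref{growth}),
$m^{-C}\le R/X\le1$ for large $m$, with $C$ independent of $\kappa$.
Using (\ref{small}), we can fix $\kappa=\kappa(M)$ so that
\begin{equation}
|\Theta^{(k)}-\phi^{(k)}|\le m^{-1}X^{-k}\qquad
\mbox{for }\ |E|\ge R\,,\ \ 1\le k\le\nu\,.
\label{err}
\end{equation}
For $|E|\le C_1X$ we have $\sigma'\ge c\zeta$. It follows that
\begin{equation}
\Theta'\ge c\zeta\qquad\mbox{for }\ R\le|E|\le C_1X\,,\quad
\mbox{if $E<0$ or $M\ge3$.}
\label{pos}
\end{equation}

Next we show that, for any fixed $A\ge1$, $\Theta'$ has $O(\log m)$
zeroes in $[-AR,AR]$. Let
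\[
\Pi(E)=\prod_{0<|E_n^-|\le10AR}(E-e^{i\gamma}E_n^-)(E-e^{-i\gamma}E_n^-)\,,
\]
a polynomial of degree $\ell=O(\log m)$. Then $\Pi\Theta'$ continues
analytically to $|E|<10AR$. By (\ref{compare}), the sum of $1/|E_n^-|$
over $|E_n^-|>10AR$ is at most $C(m/R+\zeta)\le m^C\zeta$. So (\ref{Theta})
gives $|\Pi\Theta'|\le(15AR)^\ell m^C\zeta$ on $|E|\le5AR$. At $E=-R$,
(\ref{pos}) gives $|\Pi\Theta'|\ge c(R\sin\gamma)^\ell\zeta$. Jensen's
formula, in the disc of radius $4AR$ about $-R$, proves the claim. For
$M\ge3$ this accounts for all the real zeroes of $\Theta'$.

For $M<3$ we must still count the zeroes with $E>R$. Put
$r_0=\min(E_0^+,X)$. By (\ref{far}), (\ref{middle}), (\ref{err}) and
(\ref{doubling}), they lie below $C_2r_0$ for some $C_2=C_2(M)$.
Differentiating (\ref{phixi}) $\nu$ times,
\begin{equation}
\phi^{(\nu)}(E)=(-1)^{\nu-1}(\nu-1)!\;\Im\Bigl[\sum_j(E+\tau_je^{-i\gamma})^{-\nu}
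-\sum_n(E+E_n^+e^{-i\eta})^{-\nu}\Bigr]\,.
\label{nuth}
\end{equation}
Since $\sin\nu\eta=2\sin\nu\gamma\,\cos\nu(\pi-\gamma)$, the imaginary
part at $E=0$ is
\[
\sin\nu\gamma\,\Bigl[\sum_j\tau_j^{-\nu}
-2\cos\nu(\pi-\gamma)\sum_n(E_n^+)^{-\nu}\Bigr]\,.
\]
Our choice of $\nu$ puts $\nu(\pi-\gamma)$ in $(\pi/2,\pi)$. So
$\sin\nu\gamma\ne0$, and the two sums now \emph{add}. For
$0\le E\le\varepsilon r_0$, each term of (\ref{nuth}) changes by a
relative amount $O(\varepsilon)$. For a small enough
$\varepsilon=\varepsilon(M)$, (\ref{err}) therefore gives
\begin{equation}
|\Theta^{(\nu)}(E)|\ge c\,r_0^{-\nu}\qquad\mbox{for }\ R\le E\le\varepsilon r_0\,.
\label{low}
\end{equation}

If $R\ge\varepsilon r_0$, the bound on $[-AR,AR]$ with
$A=C_2/\varepsilon$ already suffices. Otherwise, note that
$\Theta^{(\nu)}$ is analytic in a fixed sector about the positive axis.
For $|E|\asymp r_0$ in this sector,
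\[
|\Theta^{(\nu)}(E)|\le C\sum_n(|E|+|E_n^-|)^{-\nu}\le Cm\,r_0^{-\nu}\,,
\]
because $\nu\ge2$ and at most $Cm(1+r/r_0)$ levels lie in $[-r,r]$. We
combine this with (\ref{low}) at $E=\varepsilon r_0$ and apply Jensen's
formula after a fixed conformal map. The result is that $\Theta^{(\nu)}$
has $O(\log m)$ zeroes on $[\varepsilon r_0,C_2r_0]$, and by (\ref{low})
it has none on $[R,\varepsilon r_0]$. By Rolle's theorem, $\Theta'$ has
$O(\log m)$ zeroes on $[R,C_2r_0]$.

So for all $M>1$, $\Theta'$ has $O(\log m)$ real zeroes, counted with
multiplicity. In (\ref{count}), a zero of order $k\ge2$ contributes at
most $k-1$ to $N$, and this is its order as a zero of $\Theta'$. The
simple downward crossings lie in $O(\log m)$ intervals on which $\Theta$
decreases. By section~\ref{drop}, each interval contains at most $C$ of
them. Hence $N\le C\log m$, which proves (A1).

\section{Why the logarithm is needed}

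To prove (A3), take $b=m-\frac34$, with $a=b$ if $M>3$ and
$a=b+\frac12$ if $M<3$. Then $\alpha\asymp m$ and $\lambda\le M+1$, so
(\ref{size}) and (\ref{compare}) give
\[
E_n^+\asymp(n+1)^{2-2\beta}(n+m)^\beta\,,\qquad \tau_j\asymp(m+j)^{2-\beta}\,.
\]
Let $I$ be the interval on which $\Lambda(|E|)\le\varepsilon\log m$, taken
on the negative axis if $M>3$ and on the positive axis if $M<3$. Here
$\varepsilon\in(0,1)$ is a small constant. With our choice of $a$ and $b$,
condition (\ref{zeros}) on $I$ reads
\begin{equation}
\sin\phi+|\xi|\sin(\arg\xi-\phi)=0\,.
\label{osc}
\end{equation}

We claim that $|\phi|\le m^{-c}$ on $I$, for large $m$. If $M>3$, then
$\beta<\frac12$. On $I$ we have $|E|\le Cm^\beta\log^2m$, since
$\Lambda(E_n^+)\ge n+1$. Hence
$|\phi|\le C\zeta|E|\le Cm^{2\beta-1}\log^2m$.

If $M<3$, then $\beta>\frac12$ and $\Lambda(E_0^+)\asymp m^{2\beta-1}$.
So $E/E_0^+\le Cm^{1-2\beta}\log m$ on $I$. On $[0,E_0^+]$ the function
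$\phi$ is bounded by a constant, by (\ref{D}) and (\ref{label3}) with
$d=1$. Also $\nu(2-2\beta)=\nu/p>1$, so (\ref{nuth}) gives
$|\phi^{(\nu)}|\le C(E_0^+)^{-\nu}$ there. The interpolation inequality
for intermediate derivatives then gives $|\phi'|\le C/E_0^+$. As
$\phi(0)=0$, the claim follows.

Put $t=|E|/E_n^+$. The $n$th factor of $\xi$ is $(1+e^{2i\gamma}t)/(1+t)$
for $M>3$. For $M<3$ it is $(1-t)/(1+e^{i\eta}t)$, with $t\le\frac12$ on
$I$. In each case the modulus is at least $e^{-C\min(1,t)}$, and the
argument has a fixed sign and size comparable to $\min(1,t)$. Thus
$|\xi|\ge m^{-C\varepsilon}$ on $I$, and $\arg\xi$ changes across $I$ by
at least $c\varepsilon\log m$.

Fix $\varepsilon$ so small that $|\xi|>|\phi|$ on $I$. Then (\ref{osc})
has at least $c\log m$ solutions. But by (\ref{second}), $\Theta$ varies
by only $O(1)$ on $I$, so the sum of the signs $\epsilon$ over these
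solutions is $O(1)$. Equation (\ref{count}) now gives
$2N\ge c\log m-C$, which proves (A3).

\section{Conclusions}

Taken together, the two TQ relations control the complex part of the
spectrum of (\ref{H}) as well as its real part. Up to a logarithmic
error, there is one complex pair for each negative level of the
associated Hermitian problem. The reality condition of Dorey, Dunning
and Tateo is therefore optimal up to a strip of bounded width. The
sextic potential is the only member of the family for which the error
stays bounded, and in that case we have found the exact boundary of the
domain of unreality.

Some questions remain. For $M\ne3$ we have not determined the boundary
inside the strip, and the constants in (A1) have not been made explicit.
At $M=3$ we have classified the degeneracies of real eigenvalues, but
have not excluded collisions between non-real ones.

\end{document}
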